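\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\ud}{\overline{\mathrm{d}}}
\newcommand{\ld}{\underline{\mathrm{d}}}

\title{A short proof of the asymmetric infinite sumset theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kousek's theorem that, for all $\ell,m\in\N$,
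a set of positive upper Banach density contains a shift of
$\{mb_1+\ell b_2\colon b_1,b_2\in B,\ b_1<b_2\}$ for some infinite
$B\subset\N$. The case $\ell=m=1$ is Erd\H{o}s's $B+B+t$ conjecture. The
proof uses an arbitrary invariant mean and the classical results of Herglotz
and Wiener on Fourier coefficients of measures. It needs no ergodicity,
generic points or factors. The same argument gives Kousek's sharp density
thresholds for the patterns with $b_1\leq b_2$.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s's $B+B+t$ conjecture was settled by Kra, Moreira, Richter and
Robertson in \cite{KMRR}.

\begin{theorem}[{\cite[Theorem 1.2]{KMRR}}]\label{thm:kmrr}
If $A\subset\N$ has positive upper Banach density, then
$\{b_1+b_2\colon b_1,b_2\in B,\ b_1\neq b_2\}+t\subset A$ for some infinite
$B\subset\N$ and some $t\in\N$.
\end{theorem}

Here $\N=\{1,2,\dots\}$, and the upper Banach density of $A$ is
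$\limsup_{|I|\to\infty}|A\cap I|/|I|$, where $I$ runs over the intervals of
$\N$. The same authors conjectured an asymmetric version
\cite[Conjecture 3.10]{survey}, which was proved by Kousek. The purpose of
this paper is to give a simpler proof of his result.

\begin{theorem}[{\cite[Theorem 1.2]{Kousek}}]\label{thm:main}
Let $\ell,m\in\N$ and let $A\subset\N$ have positive upper Banach density.
Then there are an infinite $B\subset\N$ and a shift $t\in\N$ with
$$\{mb_1+\ell b_2\colon b_1,b_2\in B,\ b_1<b_2\}+t\subset A.$$
\end{theorem}

We do not assume Theorem \ref{thm:kmrr}, which is recovered by taking
$\ell=m=1$.

The terms with $b_1=b_2$ can be included only under stronger hypotheses.
Write $\ud(A)$ and $\ld(A)$ for the upper and lower limits of
$|A\cap[1,N]|/N$. The optimal thresholds were found by Kousek and Radi\'c
\cite{KR} for $\ell=m=1$ and by Kousek in general. Our argument gives these
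as well.

\begin{theorem}[{\cite[Theorems 1.6--1.8 and 6.3]{Kousek}}]\label{thm:diag}
Let $\ell,m\in\N$, $k=m/\ell$ and $A\subset\N$.
\begin{enumerate}
\item If $\ld(A)+\ud(A)>1$ or $\ud(A)>1-1/(k+2)$, then there are an
infinite $B\subset\N$ and a shift $t\in\N$ with
$$\{mb_1+\ell b_2\colon b_1,b_2\in B,\ b_1\leq b_2\}+t\subset A.$$
\item If $\ld(A)+\ud(A)>2-1/(\ell+m)$ or $\ud(A)>1-1/(\ell(k+1)(k+2))$,
then the same holds with $t=0$.
\end{enumerate}
\end{theorem}

The proof in \cite{Kousek}, which builds on \cite{KMRR}, looks for a
dynamical configuration called an Erd\H{o}s progression. It represents $A$
by a generic point of an ergodic system and passes to an extension with a
continuous map onto its Kronecker factor. It then constructs a continuous
ergodic decomposition of a product system, shows that almost every pair with
a prescribed first coordinate is generic, and proves a density theorem for
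the supports of fibre measures. Theorem \ref{thm:diag} requires further
correspondence principles.

None of these steps occurs below. Instead of constructing the configuration,
we use its absence. If no infinite $B$ exists, a greedy search for one always
stops, and there are only countably many finite sets at which it can stop.
Each of them gives a correlation sequence that vanishes on an explicit set.
Averaging over the common almost periods of finitely many of these sequences
then bounds the density of $A$. In Section \ref{sec:translation} we reduce
both theorems to one statement about invariant means. Sections
\ref{sec:setup} and \ref{sec:proof} prove that statement.

Several ingredients come from earlier work. Treating a density as a measure
on ultrafilters is a device used for sumsets by Beiglb\"ock \cite{Beiglbock}
and by Moreira, Richter and Robertson \cite{MRR}. The greedy step is that of
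the ultrafilter proof of Ramsey's theorem, and it appears in
\cite[Theorem 2.2]{KMRR} and \cite[Proposition 2.3]{Kousek}. Separating an
almost periodic part from a negligible one is common to
\cite{MRR,Host,KMRR,Kousek}. Lemma \ref{lem:measure} plays the role of
\cite[Lemma 3.7]{Kousek}. The comparison of two scales in Section
\ref{sec:diag} and the inclusion--exclusion in Section \ref{sec:proof} follow
\cite{KR,Kousek}. What we believe to be new is the use of the countable cover
in Lemma \ref{lem:cover} together with Proposition \ref{prop:key}. These two
statements replace the ergodic theory.

Theorem \ref{thm:main} was obtained independently by Hern\'andez
\cite{Hernandez}, whose much more general result also contains Szemer\'edi's
theorem and the density finite sums theorem \cite{DFS}. Short proofs of the
weaker statement that $A\supset B+C$ with $B,C$ infinite are given in
\cite{Host,short}. The argument of \cite{short} still starts from an ergodic
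model with continuous eigenfunctions, and it does not treat Theorem
\ref{thm:kmrr}. Martin-Pizarro and Palac\'in \cite{MPP} approach infinite
sumsets through model theory and coheir independence. We have not had access
to their full text and attempt no detailed comparison with it.

\section{Translation to invariant means}\label{sec:translation}

\subsection{Restricted sumsets}

Fix $\ell,m\in\N$ and put $L=\ell+m$. For $S\subset\Z$ and $q\in\N$ we write
$qS=\{qn\colon n\in S\}$.

Let $X=\beta\Z$ be the Stone--\v{C}ech compactification of $\Z$ (see
\cite[Chapter 3]{HS}). It is a compact Hausdorff space in which $\Z$ is
dense, and every bounded sequence $f\colon\Z\to\C$ extends uniquely to a
continuous function on $X$. \emph{We denote the extension by the same
letter.} Identities and non-strict inequalities between bounded sequences
persist on $X$. The extension of $\one_S$ is the indicator of the closure
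$\cl S$. Thus $\cl S$ is clopen, and taking closures respects finite unions,
finite intersections and complements. Translation by $n\in\Z$ extends to a
homeomorphism $y\mapsto y+n$ of $X$.

An \emph{invariant mean} is a translation invariant regular Borel probability
measure $\mu$ on $X$. By the Riesz representation theorem, this is the same
as a positive, normalised, translation invariant linear functional on bounded
sequences. Invariance shows that $\mu(\cl{q\Z})=1/q$ and that the countable
subset $\Z$ of $X$ is null. If $I_1,I_2,\dots$ are intervals with
$|I_i|\to\infty$, then any weak* accumulation point $\mu$ of the uniform
measures on the $I_i$ is an invariant mean. We call it a mean \emph{along}
$(I_i)$. For such a mean, $\int f\,d\mu$ is an accumulation point of the
averages of $f$ over the $I_i$.

A bounded sequence $f$ has \emph{uniform mean} $c$ if its averages over
intervals $I\subset\Z$ tend to $c$ as $|I|\to\infty$, uniformly in the
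position of $I$. In that case every invariant mean satisfies
\begin{equation}\label{eq:uniform}
\int f\,d\mu=\lim_{N\to\infty}\int\frac1N\sum_{n=1}^Nf(y+n)\,d\mu(y)=c.
\end{equation}

The following statement takes the place of the dynamical theorems in
\cite[Section 2]{Kousek}.

\begin{theorem}\label{thm:mean}
Let $\mu$ be an invariant mean, and let $A\subset L\Z$ and $D\subset\N$
satisfy
\begin{equation}\label{eq:hyp}
L\,\mu(\cl A)+\ell\,\mu(\cl{\ell D})>1.
\end{equation}
Then there is an infinite $B\subset D$ with
$\{mb_1+\ell b_2\colon b_1,b_2\in B,\ b_1<b_2\}\subset A$.
\end{theorem}

To apply it to a set $A\subset\N$, put $A_t=(A-t)\cap L\Z$. When $t$ runs
over $L$ consecutive integers, the sets $A_t+t$ partition $A$, so
\begin{equation}\label{eq:classes}
\sum_t\mu(\cl{A_t})=\mu(\cl A).
\end{equation}

\begin{proof}[Proof that Theorem \ref{thm:mean} implies Theorem \ref{thm:main}]
Let $\mu$ be a mean along intervals of $\N$ that realise the upper Banach
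density of $A$. Then $\mu(\cl A)>0$, so $\mu(\cl{A_t})>0$ for some
$t\in\{1,\dots,L\}$. Also $\mu(\cl\N)=1$, so $\ell\,\mu(\cl{\ell\N})=1$.
Apply Theorem \ref{thm:mean} to $A_t$ and $D=\N$.
\end{proof}

\subsection{Including the diagonal}\label{sec:diag}

The set $D$ lets us prescribe the diagonal terms. This subsection is not
needed for Theorem \ref{thm:main}.

\begin{proof}[Proof that Theorem \ref{thm:mean} implies Theorem \ref{thm:diag}]
Choose $N_i\to\infty$ with $|A\cap[1,LN_i]|/(LN_i)\to\ud(A)$, and let $\mu$
be a mean along the intervals $[1,\ell N_i]$. Put
$$D_t=\{b\in\N\colon Lb+t\in A\},\qquad
c_t=L\,\mu(\cl{A_t})+\ell\,\mu(\cl{\ell D_t}).$$
Note that $c_t\leq2$. If $c_t>1$, then Theorem \ref{thm:mean}, applied to
$A_t$ and $D_t$, gives the required pattern with shift $t$. Its diagonal
terms lie in $A$ because $B\subset D_t$.

Let $t$ run over $\{1,\dots,L\}$ in case (1) and over $\{0,\dots,L-1\}$ in
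case (2). Since $\sum_t|\ell D_t\cap[1,\ell N]|=|A\cap[1,LN]|+O(L)$, we have
$\sum_t\ell\,\mu(\cl{\ell D_t})=L\,\ud(A)$. Together with \eqref{eq:classes},
this gives
$$c:=\frac1L\sum_tc_t=\mu(\cl A)+\ud(A).$$
Clearly $\mu(\cl A)\geq\ld(A)$. From
$|A\cap[1,\ell N]|\geq|A\cap[1,LN]|-mN$ we also get
$\mu(\cl A)\geq(k+1)\ud(A)-k$. Hence
$$c\geq\max\bigl\{\ld(A)+\ud(A),\ (k+2)\ud(A)-k\bigr\}.$$
In case (1) we obtain $c>1$, so some $c_t$ exceeds $1$. In case (2), as
$L=\ell(k+1)$, we obtain $c>2-1/L$, and therefore $c_0\geq Lc-2(L-1)>1$.
\end{proof}

\section{The setup}\label{sec:setup}

\subsection{An overview}

From now on we fix an invariant mean $\mu$ and sets $A\subset L\Z$ and
$D\subset\N$. Join two elements $n<b$ of $D$ by an edge if $mn+\ell b\in A$.
A \emph{clique} is a subset of $D$ any two of whose elements are joined. We
must show that \eqref{eq:hyp} fails if there is no infinite clique.

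Informally, a point $y\in\cl{\ell D}\setminus\Z$ stands for $\ell b$ with $b$
an infinitely large vertex, and it is joined to $n$ when $y+mn\in\cl A$. We
cover these points by countably many pieces $P(U)\subset\cl{\ell U}$, with no
edges between $U$ and $P(U)$. Almost periodicity then shows that there are
hardly any edges from $n$ to $b=n+h$ when $h$ lies in a suitable Bohr set.
For such pairs,
$$\ell b=\ell h+\ell n\qquad\text{and}\qquad mn+\ell b=\ell h+Ln.$$
If $h$ is a suitably chosen random multiple of $L$ and we average over $n$,
these two quantities spread evenly over $\ell\Z$ and $L\Z$. So the two terms
in \eqref{eq:hyp} are the probabilities of two nearly disjoint events.

\subsection{A countable cover}

For $U\subset\N$ define the closed set
$$P(U)=\cl{\ell U}\setminus\bigcup_{n\in U}(\cl A-mn).$$

\begin{lemma}\label{lem:cover}
If there is no infinite clique, then $\cl{\ell D}\setminus\Z$ is covered by
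countably many sets of the form $P(U)$.
\end{lemma}

\begin{proof}
For each of the countably many finite cliques $F$, let
$$U_F=\{b\in D\colon b>n\text{ and }mn+\ell b\in A\text{ for all }n\in F\}.$$
In particular $U_\emptyset=D$. Suppose that $y\in\cl{\ell D}\setminus\Z$ lies
in none of the sets $P(U_F)$.

Let $F$ be a finite clique with $y\in\cl{\ell U_F}$. As $y\notin P(U_F)$,
there is $n\in U_F$ with $y\in\cl A-mn$. Then $F'=F\cup\{n\}$ is a larger
clique, and $y$ lies in the closure of
$$\ell U_F\cap(A-mn)\subset\ell U_{F'}\cup\{\ell,2\ell,\dots,n\ell\}.$$
Since $y\notin\Z$, it follows that $y\in\cl{\ell U_{F'}}$. Starting from
$F=\emptyset$, we can repeat this step indefinitely. The union of the
resulting cliques is an infinite clique, a contradiction.
\end{proof}

\subsection{Almost periods}

Write $e(\theta)=e^{2\pi i\theta}$. A \emph{Bohr set} is a set of the form
$$H=\{h\in\Z\colon |e(h\theta)-1|<\eta\text{ for all }\theta\in\Theta\},$$
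where $\Theta\subset\R/\Z$ is finite and $\eta>0$. The set $L\Z$ is a Bohr
set, and a finite intersection of Bohr sets contains a Bohr set. Every Bohr
set is \emph{syndetic}, that is, it meets all sufficiently long intervals.
Indeed, the set of vectors $(e(n\theta))_{\theta\in\Theta}$, $n\in\Z$, is
totally bounded, so finitely many translates of $H$ cover $\Z$.

We use Herglotz's theorem in its polarised form: if $V$ is a unitary operator
on a Hilbert space and $u,v$ are vectors, then there is a finite complex
Borel measure $\rho$ on $\R/\Z$ with
$\langle V^nu,v\rangle=\int e(n\theta)\,d\rho(\theta)$ for all $n\in\Z$. The
next lemma is its standard combination with Wiener's lemma. See
\cite[Chapter I, \S7]{Katznelson} for both.

\begin{lemma}\label{lem:wiener}
Let $P\subset X$ be a Borel set and let $w(n)=\mu(P\cap(\cl A-mn))$. Then
$w=\phi+r$, where $\phi(n)=\sum_ja_je(n\theta_j)$ with $\sum_j|a_j|<\infty$,
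and $|r|^2$ has uniform mean $0$.
\end{lemma}

\begin{proof}
We have $w(n)=\langle V^n\one_{\cl A},\one_P\rangle$ for the unitary operator
$Vf(y)=f(y+m)$ on $L^2(\mu)$. So $w(n)=\int e(n\theta)\,d\rho(\theta)$ for
some $\rho$. Let $\phi$ be the contribution of the atoms of $\rho$, and let
$r$ be that of its non-atomic part $\tau$. For every interval $I$ of length
$N$,
$$\frac1N\sum_{n\in I}|r(n)|^2\leq
\iint\Bigl|\frac1N\sum_{n=1}^Ne\bigl(n(\theta-\theta')\bigr)\Bigr|
\,d|\tau|(\theta)\,d|\tau|(\theta').$$
The integrand is at most $1$ and tends to $0$ off the diagonal, which is null
for $|\tau|\times|\tau|$. Dominated convergence finishes the proof.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:key}
Let $U\subset\N$, $P=P(U)$ and $\eps>0$. There is a Bohr set $H$ such that
the sequence
$$g(n)=\mu\bigl(\cl{\ell H}\cap(P-\ell n)\cap(\cl A-Ln)\bigr)$$
satisfies $\mu(\{x\in X\colon g(x)>0\})<\eps$.
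\end{proposition}

\begin{proof}
Let $w=\phi+r$ be as in Lemma \ref{lem:wiener}. By the definition of $P(U)$,
the sequence $w$ vanishes on $U$. The sets
$$Z_\delta=\{x\in X\colon 0<|\phi(x)|\leq2\delta\}$$
decrease to the empty set as $\delta\downarrow0$, so we may fix $\delta>0$
with $\mu(Z_\delta)<\eps$. Since $\sum_j|a_j|<\infty$, there is a Bohr set
$H$ such that
\begin{equation}\label{eq:period}
|\phi(n+h)-\phi(n)|\leq\sum_j|a_j|\,|e(h\theta_j)-1|\leq\delta
\qquad(n\in\Z,\ h\in H).
\end{equation}
Translating by $\ell n$ in the definition of $g$ gives
\begin{equation}\label{eq:g}
g(n)=\mu\bigl(\cl{\ell(n+H)}\cap P\cap(\cl A-mn)\bigr).
\end{equation}
It suffices to show that $g=0$ almost everywhere outside $Z_\delta$.

\emph{The set $\{\phi=0\}$.} By \eqref{eq:g} we have $0\leq g\leq w$ on $\Z$,
and hence on $X$. By \eqref{eq:uniform} we have $\int|r|^2\,d\mu=0$, so
$w=\phi$ almost everywhere. Thus $g=0$ almost everywhere on $\{\phi=0\}$.

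\emph{The set $\{|\phi|>2\delta\}$.} Let $R=\{b\in\Z\colon|r(b)|>\delta\}$.
The sequence $\one_R\leq|r|^2/\delta^2$ has uniform mean $0$. Hence so does
$\one_{\ell R}$, and $\mu(\cl{\ell R})=0$. Now let $n$ be an integer with
$|\phi(n)|>2\delta$. If $b\in(n+H)\cap U$, then $w(b)=0$, so
$|r(b)|=|\phi(b)|>\delta$ by \eqref{eq:period}. In other words,
$(n+H)\cap U\subset R$. Since $P\subset\cl{\ell U}$, \eqref{eq:g} yields
$$g(n)\leq\mu\bigl(\cl{\ell(n+H)}\cap\cl{\ell U}\bigr)
\leq\mu(\cl{\ell R})=0.$$
Such integers $n$ are dense in the open set
$\{x\in X\colon|\phi(x)|>2\delta\}$, so $g$ vanishes on this set by
continuity.
\end{proof}

\subsection{A measure on the almost periods}

The only further property of Bohr sets that we need is that they are
syndetic.

\begin{lemma}\label{lem:measure}
Let $S\subset\Z$ be syndetic. There are $K\in\N$ and a Borel probability
measure $\nu$ on $X$ with the following properties.
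\begin{enumerate}[(i)]
\item $\nu(E)\leq K\mu(\cl S\cap E)$ for every Borel set $E\subset X$.
\item If $q\in\N$, $S\subset q\Z$ and $E\subset\cl{q\Z}$ is a Borel set, then
the sequence $n\mapsto\nu(E-qn)$ has uniform mean $q\,\mu(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $K$ so that $S$ meets every block $[jK,(j+1)K)$, $j\in\Z$, and let $Y$
consist of exactly one element of $S$ from each block. Every interval $J$ of
integers then satisfies
\begin{equation}\label{eq:count}
\bigl|\,K|Y\cap J|-|J|\,\bigr|\leq2K.
\end{equation}
So $\mu(\cl Y)=1/K$ by \eqref{eq:uniform}, and $\nu(E)=K\mu(\cl Y\cap E)$ is
a probability measure satisfying (i).

For (ii), let $I$ be an interval of length $N$ and let $y\in q\Z$. The
numbers $y-qn$ with $n\in I$ are exactly the multiples of $q$ in some
interval of length $qN$. Since $Y\subset q\Z$, \eqref{eq:count} gives
$$\Bigl|\frac1N\sum_{n\in I}K\one_Y(y-qn)-q\Bigr|\leq\frac{2K}N.$$
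By continuity this holds for all $y\in\cl{q\Z}$. Integrate over $y\in E$ and
note that $\int_EK\one_Y(y-qn)\,d\mu(y)=\nu(E-qn)$, by the invariance of
$\mu$.
\end{proof}

\section{Proof of the theorem on invariant means}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Suppose that there is no infinite clique, and let $\eps>0$. By Lemma
\ref{lem:cover} and countable additivity, there are finitely many sets
$P_i=P(U_i)$, $1\leq i\leq s$, whose union $Q\subset\cl{\ell\Z}$ satisfies
$$\ell\,\mu(Q)\geq\ell\,\mu(\cl{\ell D})-\eps.$$
Apply Proposition \ref{prop:key} to each $U_i$, with $\eps/s$ in place of
$\eps$, to obtain Bohr sets $H_i$ and sequences $g_i$. The function
$G=g_1+\dots+g_s$ vanishes outside a subset of $X$ of measure less than
$\eps$.

The set $S=\ell(L\Z\cap H_1\cap\dots\cap H_s)$ is syndetic and is contained
in both $\ell\Z$ and $L\Z$. Let $K$ and $\nu$ be given by Lemma
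\ref{lem:measure}. Since $\nu$ is a probability measure satisfying (i), and
$S\subset\ell H_i$ for each $i$, every $n\in\Z$ satisfies
$$\nu(\cl A-Ln)+\nu(Q-\ell n)
\leq1+\nu\bigl((Q-\ell n)\cap(\cl A-Ln)\bigr)
\leq1+\min\{1,KG(n)\}.$$
The two outer expressions are bounded sequences in $n$. Extend them to $X$
and integrate with respect to $\mu$. Using (ii) and \eqref{eq:uniform} on the
left, we obtain
$$L\,\mu(\cl A)+\ell\,\mu(Q)\leq1+\mu(\{G>0\})<1+\eps.$$
Hence $L\,\mu(\cl A)+\ell\,\mu(\cl{\ell D})<1+2\eps$ for every $\eps>0$,
which contradicts \eqref{eq:hyp}.
\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:diag}.

\section{Remarks on optimality and a question}

The inequality in \eqref{eq:hyp} has to be strict. Take $A=2L\Z$, let $D$ be
the set of odd natural numbers, and let $\mu$ be a mean along intervals of
$\N$. Both terms in \eqref{eq:hyp} equal $1/2$. Any infinite $B\subset D$
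contains $b_1<b_2$ that are congruent modulo $2L$, and for these
$mb_1+\ell b_2\equiv Lb_1\equiv L\pmod{2L}$. So the conclusion of Theorem
\ref{thm:mean} fails. Examples showing that the thresholds in Theorem
\ref{thm:diag} are optimal are given in
\cite[Propositions 5.1 and 6.5]{Kousek}.

Our proof is specific to two summands, because Lemma \ref{lem:wiener}
concerns the correlation of two sets. It does not recover the results of
\cite{DFS,Hernandez} on longer sums.

\begin{question}
Can a covering argument like Lemma \ref{lem:cover} be used to prove the
density finite sums theorem from an arbitrary invariant mean?
\end{question}

\begin{thebibliography}{99}

\bibitem{Beiglbock}
M.~Beiglb\"ock, \emph{An ultrafilter approach to Jin's theorem},
Israel J. Math. \textbf{185} (2011), 369--374.

\bibitem{Hernandez}
F.~Hern\'andez, \emph{Infinite linear patterns in sets of positive density},
arXiv:2505.15458.

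\bibitem{HS}
N.~Hindman and D.~Strauss, \emph{Algebra in the Stone--\v{C}ech
compactification}, 2nd ed., De Gruyter, 2012.

\bibitem{Host}
B.~Host, \emph{A short proof of a conjecture of Erd\H{o}s proved by Moreira,
Richter and Robertson}, Discrete Anal. (2019), Paper No.~19.

\bibitem{Katznelson}
Y.~Katznelson, \emph{An introduction to harmonic analysis}, 3rd ed.,
Cambridge University Press, 2004.

\bibitem{Kousek}
I.~Kousek, \emph{Asymmetric infinite sumsets in large sets of integers},
arXiv preprint, February 2025.

\bibitem{KR}
I.~Kousek and T.~Radi\'c, \emph{Infinite unrestricted sumsets of the form
$B+B$ in sets with large density}, Bull. Lond. Math. Soc. \textbf{57} (2025).

\bibitem{KMRR}
B.~Kra, J.~Moreira, F.~K.~Richter and D.~Robertson, \emph{A proof of
Erd\H{o}s's $B+B+t$ conjecture}, Commun. Amer. Math. Soc. \textbf{4} (2024),
480--494.

\bibitem{survey}
B.~Kra, J.~Moreira, F.~K.~Richter and D.~Robertson, \emph{Problems on
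infinite sumset configurations in the integers and beyond}, Bull. Amer. Math.
Soc. \textbf{62} (2025), 537--574.

\bibitem{DFS}
B.~Kra, J.~Moreira, F.~K.~Richter and D.~Robertson, \emph{The density finite
sums theorem}, Invent. Math. \textbf{243} (2026), 1--31.

\bibitem{short}
B.~Kra, J.~Moreira, F.~K.~Richter and D.~Robertson, \emph{A short proof of
Erd\H{o}s's $B+C$ conjecture}, arXiv:2603.27258.

\bibitem{MPP}
A.~Martin-Pizarro and D.~Palac\'in, \emph{Infinite sumsets via model theory},
arXiv:2611.11543.

\bibitem{MRR}
J.~Moreira, F.~K.~Richter and D.~Robertson, \emph{A proof of a sumset
conjecture of Erd\H{o}s}, Ann. of Math. (2) \textbf{189} (2019), 605--652.

\end{thebibliography}

\end{document}
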